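# A short proof of universal superset recovery in one-bit compressed sensing, without the $k^{3/2}$ term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto, Mazumdar and Pal proved that $O(k\epsilon^{-1}\log(n/k))$ sign measurements suffice to find an $\epsilon$-superset of the support of every $k$-sparse vector in $\mathbb R^n$, provided that $\epsilon\le\sqrt{\log(n/k)/k}$. We give a self-contained proof consisting of one union bound and two short counts. It uses a $0/1$ matrix and works for every $\epsilon\in(0,1)$. It therefore also proves their conjecture that the number of measurements can be linear in $k$ when $\epsilon$ is large.

## 1. Introduction

Logarithms are to base 2. As in [1], $\operatorname{sign}$ takes values in $\{-1,0,1\}$. For the two-valued sign, one measures with both $a$ and $-a$ for each row $a$, which doubles the number of rows.

Let $0<\epsilon<1$. A matrix $A\in\mathbb R^{m\times n}$ and a decoder achieve **universal $\epsilon$-superset recovery** if, for every $x\in\mathbb R^n$ with $\|x\|_0\le k$, the decoder maps $\operatorname{sign}(Ax)$ to a set $C$ with
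$$
\operatorname{supp}(x)\subseteq C,\qquad |C|\le(1+\epsilon)\|x\|_0 .
$$
The difficulty is cancellation: a row can meet the support of $x$ and still return zero.

### Previous results

Acharya, Bhattacharyya and Kamath [2] achieved exact support recovery with $O(k^2\log n)$ rows. Flodin, Gandikota and Mazumdar [3] used superset recovery to reduce the number of rows for restricted signals, such as nonnegative ones. For arbitrary real signals, Mazumdar and Pal [4] achieved $O(k^{3/2}\epsilon^{-1/2}\log(n/k))$ rows. The best previous result that I know of is the following.

**Theorem A** (Matsumoto, Mazumdar and Pal [1, Theorem 3]). *If $\epsilon\le\sqrt{\log(n/k)/k}$, then universal $\epsilon$-superset recovery is possible with $m=O(k\epsilon^{-1}\log(n/k))$ rows and decoding time $O(mn)$.*

For general $\epsilon$ they deduce the bound $O(\max\{k/\epsilon,\,k^{3/2}\}\log(n/k))$ [1, Corollary 2]. In their conclusion they conjecture that the $k^{3/2}$ term is unnecessary, and they ask what binary matrices can achieve. Later work of Li and Mazumdar [5] gives sublinear-time decoders for exact recovery, and for approximate recovery in which false negatives are allowed.

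### The result

**Theorem 1.** *Let $1\le k\le n$ and $0<\epsilon<1$, and put*
$$
L=\log(9n/k),\qquad h=\lceil 2L/\epsilon\rceil,\qquad m=96kh .
$$
*There is a matrix $A\in\{0,1\}^{m\times n}$ achieving universal $\epsilon$-superset recovery. Given the column supports of $A$, the decoder runs in time $O(nh)$.*

Thus $m=O(k\epsilon^{-1}\log(2n/k))$ for every $\epsilon$. Compared with Theorem A, the restriction on $\epsilon$ is gone, the matrix is binary, and the bound on the decoding time is smaller by a factor of order $k$.

### What is simpler, and what is borrowed

The only earlier proof of Theorem A that I know of is the one in [1]. It constructs strongly list union-free families and replaces their ones by algebraically independent reals. It then proves a rank lemma by symbolic Gaussian elimination and analyses a two-stage decoder. The rank lemma is applied to the roughly $\epsilon k$ coordinates missed by the first stage. It requires the column weight to exceed their number, and this forces the restriction on $\epsilon$.

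The second stage of that decoder makes one pass of a threshold rule. We instead apply such a rule *until it no longer adds anything*. Any missed coordinates would then form a set of columns with too few neighbouring rows. The first stage, the algebraically independent entries and the rank lemma all become unnecessary.

The iterated rule is Viderman's procedure for locating a superset of the errors in an expander code [6]; see also [7]. Our two counts adapt his analysis, which builds on the unique-neighbour argument of Sipser and Spielman [8]. The union bound is the standard one for random expanders [9, Chapter 4].

Two points are new, to my knowledge. The first is that this procedure overcomes cancellation in one-bit sensing. The second is that a single expansion condition, $(\ast)$ below, controls both kinds of error at a cost of only $1/\epsilon$. This condition is a counting variant of the list union-free property of [1, 4].

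## 2. Proof of Theorem 1

No result from the literature is used in this section.

For each column $j\in[n]$, make $3h$ uniform draws from $[m]$, with all draws independent. Let $B_j$ be the set of rows drawn, so $|B_j|\le 3h$. Set $A_{ij}=1$ if $i\in B_j$, and $A_{ij}=0$ otherwise. For $S\subseteq[n]$, write $N(S)=\bigcup_{j\in S}B_j$.

**Lemma 2.** *With probability greater than $1/2$, all disjoint sets $S,T\subseteq[n]$ with $|S|,|T|\le k$ and $|S|>\epsilon|T|$ satisfy*
$$
|N(S)\setminus N(T)|>2h|S|. \tag{$\ast$}
$$
*The set $T$ may be empty.*

*Proof.* Fix such a pair, and let $s=|S|$ and $w=|S|+|T|$. Then $1\le w\le 2k$. Also $\epsilon w<2s$, so $hs\ge Lw$.

Reveal the draws of $T$, and then reveal the $3hs$ draws of $S$ one at a time. Call a draw a *repeat* if its value has already been revealed. Whatever the earlier draws were, a draw is a repeat with probability at most $3hw/m=w/(32k)$.

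Exactly $|N(S)\setminus N(T)|$ draws of $S$ are not repeats. So if $(\ast)$ fails, some $hs$ draws of $S$ are all repeats. There are at most $2^{3hs}$ ways to choose these draws. Hence $(\ast)$ fails with probability at most
$$
2^{3hs}\Big(\frac{w}{32k}\Big)^{hs}
=\Big(\frac{w}{4k}\Big)^{hs}
\le\Big(\frac{w}{4k}\Big)^{Lw}
\le\Big(2^{1-L}\,\frac{w}{4k}\Big)^{w}
=\Big(\frac{w}{18n}\Big)^{w},
$$
where both inequalities use $w/(4k)\le 1/2$.

For each $w$ there are at most $2^w\binom nw\le(2en/w)^w$ pairs $(S,T)$. The total failure probability is therefore at most $\sum_{w\ge1}(e/9)^w<\sum_{w\ge1}3^{-w}=1/2$. $\square$

Fix a matrix with the property in Lemma 2. Let $x\in\mathbb R^n$ have support $X$ with $|X|\le k$. Let $Y=\{i:(Ax)_i\ne0\}$, which the decoder reads from $\operatorname{sign}(Ax)$. Note that $Y\subseteq N(X)$.

> **Decoder.** Start with $C=\varnothing$. Call a row *free* if it lies outside $Y\cup N(C)$ for the current $C$. While there is some $j\notin C$ such that $B_j$ contains at most $2h$ free rows, add one such $j$ to $C$. Output $C$.

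**There are at most $\epsilon|X|$ false positives.** Suppose not, and let $S$ consist of the first $\lfloor\epsilon|X|\rfloor+1$ indices outside $X$ that are added to $C$. Then $|S|>\epsilon|X|$, and $|S|\le k$ because $\epsilon|X|<k$.

Just before an index $j\in S$ is added, $C\subseteq X\cup S_j$, where $S_j$ is the set of members of $S$ added earlier. Since $Y\subseteq N(X)$, every row outside $N(X\cup S_j)$ is free at that moment. Therefore
$$
|N(S)\setminus N(X)|=\sum_{j\in S}|B_j\setminus N(X\cup S_j)|\le 2h|S|.
$$
This contradicts $(\ast)$ with $T=X$.

**There are no false negatives.** Suppose that $S=X\setminus C$ is nonempty when the decoder stops. For $i\in N(S)$, let $r_i\ge1$ be the number of $j\in S$ with $i\in B_j$. If row $i$ is free, then it returned zero and meets no column of $C$, so
$$
0=(Ax)_i=\sum_{j\in S:\ i\in B_j}x_j .
$$
The terms of this sum are nonzero, so $r_i\ge2$.

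Since the decoder has stopped, each $B_j$ with $j\in S$ contains more than $2h$ free rows, and each of these has $1/r_i\le1/2$. Therefore
$$
|N(S)|=\sum_{j\in S}\ \sum_{i\in B_j}\frac1{r_i}
<\sum_{j\in S}\big(|B_j|-h\big)\le 2h|S|.
$$
This contradicts $(\ast)$ with $T=\varnothing$.

**Running time.** Build, for each row, the list of columns containing it. Keep the number of free rows in each column, and a queue of the columns outside $C$ for which this number is at most $2h$. When a row stops being free, decrement the counters of its columns. This happens at most once per row, and $A$ has at most $3hn$ ones. The total time is $O(m+nh)=O(nh)$.

This proves Theorem 1. $\blacksquare$

## 3. Consequences

**Theorem A at full strength.** If $n\ge2k$, then $L=O(\log(n/k))$, so Theorem 1 gives the required number of rows. Even if $A$ is supplied as a dense array, reading it and decoding take time $O(mn)$.

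If $k<n<2k$, the hypothesis of Theorem A gives
$$
k\epsilon^{-1}\log(n/k)\ \ge\ k\sqrt{k\log(n/k)}\ \ge\ k\ >\ n/2,
$$
because $(n/k)^k\ge(1+1/k)^k\ge2$. So the identity matrix suffices. If $n=k$, no $\epsilon$ satisfies the hypothesis.

**The conjecture of [1].** From now on take $n\ge2k$, or read $\log(n/k)$ as $\log(2n/k)$ in the usual way. Theorem 1 gives [1, Corollary 2] with the $k^{3/2}$ term deleted, as conjectured.

For fixed $\epsilon$ the resulting bound is optimal up to a constant factor. Indeed, any scheme has at most $3^m$ outputs. Each of the $\binom nk$ supports of size $k$ lies in an output of size at most $2k$, and such an output has at most $4^k$ subsets. Hence $3^m\ge\binom nk4^{-k}\ge(n/(4k))^k$. For fixed $\epsilon\in(0,1)$ and $n\ge8k$, the least possible number of measurements is therefore $\Theta(k\log(n/k))$. I do not claim that the dependence on $\epsilon$ is exactly optimal.

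**Other upper bounds in [1].** Theorems 4, 5 and 6 of [1] give superset recovery for signals with bounded dynamic range, with rational entries, and with few entries of one sign. Each uses its own construction. All three are special cases of Theorem 1.

Approximate support recovery [1, Theorem 1] also follows, with the same running time. Keep any $\lceil |C|/(1+\epsilon)\rceil$ elements of $C$. This keeps at most $|X|$ elements and discards at most $\epsilon|C|/(1+\epsilon)\le\epsilon|X|$. The result has at most $\epsilon|X|$ errors of each kind.

**Remark on ordinary expanders.** Condition $(\ast)$ would also follow from lossless expansion, in the form $|N(W)|\ge(1-\epsilon/6)\,3h|W|$ for all $|W|\le2k$. The standard random construction of such expanders uses on the order of $k\epsilon^{-2}\log(n/k)$ rows. Proving $(\ast)$ directly is no harder and saves a factor of $1/\epsilon$, which is needed to obtain Theorem A.
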